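\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Generic linear independence without a sieve]{Generic linear independence of roots of $L$-functions over function fields, without a sieve}
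\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 14G10, 11R58, 11J72}

\begin{document}

\begin{abstract}
We give a short proof of Perret-Gentil's theorems on the generic linear independence of the angles of Kloosterman sums, of Birch sums, and of $L$-functions of characters over function fields. It rests on Deligne's equidistribution theorem, Kronecker's theorem on roots of unity, and taking norms. It needs no integral monodromy group, no sieve, and no computation of a Galois group. The bounds improve: the power of $q$ saved does not depend on the number $t$ of sums or characters considered, so that $t$ may be a small power of $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

Let $q$ be a power of a prime $p\ge7$, and write $e(z)=\exp(2\pi iz)$. Each of the families studied by Perret-Gentil in \cite{PG20} consists of polynomials
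\[
P_x(T)=\prod_{j=1}^r\big(1-\gamma_j(x)T\big),\qquad \gamma_j(x)=q^{h/2}e(\theta_j(x)),\qquad \theta_j(x)\in[0,1],
\]
of a fixed degree $r\ge2$ and weight $h$, indexed by a finite set $X$. There are two types of families.
\begin{itemize}
\item In a \emph{symplectic} family, $r$ is even and we order the roots so that $\gamma_j\gamma_{j+r/2}=q^h$. We put $s=r/2$ and $d=r^2/4$.
\item In a \emph{unitary} family, $\theta_1+\dots+\theta_r$ is rational (see Lemma \ref{lem:Kronecker}). We put $s=r-1$ and $d=r(r-1)/2$.
\end{itemize}
Thus $s$ is the rank, and $d$ the number of positive roots, of $\Sp_r$ or $\SL_r$. We call a tuple $(x_1,\dots,x_t)\in X^t$ \emph{independent} if the numbers
\[
1,\qquad \theta_j(x_i)\qquad(1\le i\le t,\ 1\le j\le s)
\]
are linearly independent over $\Q$, and \emph{dependent} otherwise. We set $A=\max(s^2+s,r!)$.

\subsection{Kloosterman and Birch sums}
Here $X=\F_q^\times$. For Kloosterman sums of rank $r$, we have $h=r-1$ and
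\begin{equation}\label{eq:Kl}
\sum_{j=1}^r\gamma_j(a)^n=(-1)^{r-1}\sum_{\substack{y_1,\dots,y_r\in\F_{q^n}\\ y_1\cdots y_r=a}}e\Big(\frac{\tr(y_1+\dots+y_r)}p\Big)\qquad(n\ge1),
\end{equation}
where $\tr$ is the trace to $\F_p$. This family is symplectic for $r$ even and unitary for $r$ odd. Birch sums form a symplectic family with $r=2$, $h=1$ and\footnote{The signs, and the term $y=0$, are needed for the $e(\theta_j)$ to be the Frobenius eigenvalues by which the angles are defined in \cite[Section 2.1]{PG20}.}
\[
\gamma_1(a)^n+\gamma_2(a)^n=-\sum_{y\in\F_{q^n}}e\Big(\frac{\tr(ay+y^3)}p\Big)\qquad(n\ge1).
\]

\begin{theorem}[Generic linear independence, exponential sums]\label{thm:sums}
For Kloosterman or Birch sums and every $t\ge1$, the proportion of dependent tuples in $(\F_q^\times)^t$ is
\begin{equation}\label{eq:main}
O_{r,p}\Big(t^2(\log q)^Aq^{-1/(2d+2)}\Big).
\end{equation}
For Kloosterman sums it is also, uniformly in $p$,
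\begin{equation}\label{eq:uniform}
O_r\Big(t^2q^{-1/(4d+2)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{PG20} is the case $t=2$, with the bound $O(q^{-1/(2E_r)}\log q)$, where $2E_r=4d+3s$. Its constant depends on $r$ and $p$, and on $r$ alone for Kloosterman sums. Since $4d+3s>4d+2$, it is contained in Theorem \ref{thm:sums}. For $r=2$, the exponent $1/7$ becomes $1/4$ in \eqref{eq:main} and $1/6$ in \eqref{eq:uniform}.

A remark following that theorem gives the exponent $1/(tE_r)$ for $t$-tuples, and this is covered for all $t\ge2$. For $t=1$ we do not claim the exponent $1/E_r$ printed there; we do improve on $1/(2E_r)$, which is what the sieve inequality of \cite[Section 5.2]{PG20} yields.
\end{remark}

\subsection{Super-even and even characters}
For $k\ge4$ and $\kappa=\lfloor k/2\rfloor$, a character of $(\F_q[S]/(S^k))^\times$ is \emph{super-even} if it is trivial on polynomials in $S^2$. There are $q^\kappa$ of these, and those that are non-trivial on $1+(S^{2\kappa-1})$ are called \emph{primitive}. They govern the angles of Gaussian primes over function fields.

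For $m\ge4$, a character of $(\F_q[S]/(S^m))^\times$ is \emph{even} if it is trivial on $\F_q^\times$. There are $q^{m-1}$ of these, and those that are non-trivial on $1+(S^{m-1})$ are called \emph{primitive}. They govern prime polynomials in short intervals.

In both cases, $X$ is the set of primitive characters, which has density $1-1/q$, and $P_\chi(T)=L(\chi,T)/(1-T)$, with $h=1$. The first family is symplectic with $r=2\kappa-2$, and the second is unitary with $r=m-2$. (Smaller values of $k$ and $m$ leave no angle to consider.)

\begin{theorem}[Generic linear independence, characters]\label{thm:chars}
Let $t\ge1$. Among the sets of $t$ super-even characters modulo $S^k$, all but a proportion \eqref{eq:main} consist of primitive characters forming an independent tuple. The same holds for the sets of $t$ even characters modulo $S^m$.
\end{theorem}

\begin{remark}
The corresponding theorems of \cite[Sections 1.2 and 1.3]{PG20} have the bound $O_{r,p}(C_{r,p}^t\,q^{-1/(2tD)}\log q)$, with $D=2\kappa^2-3\kappa+1$ and $D=(m-2)^2$ respectively. As $D>d+1$, they follow for every $t\ge1$. Their hypotheses ($p>k$, respectively $p>m$ and $m$ odd) are not needed.

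The statement for even characters in \cite{PG20} lists all $m-2$ angles of a primitive character. One of them has to be left out, as it is in \cite[Section 6.3]{PG20}, because their sum is always rational by Lemma \ref{lem:Kronecker}.
\end{remark}

\subsection{Strategy, previous works, and organization}
The proof in \cite{PG20} follows Kowalski \cite{Kow08}. Starting from Katz's monodromy groups, it determines the monodromy modulo most primes by the theorems of Larsen and Pink. It then extends the large sieve for Frobenius, sieves for tuples with maximal Galois group, and concludes by Girstmair's method.

We start from the same theorems of Katz, but use them only through Deligne's equidistribution theorem (Section \ref{sec:coh}). This shows that a given monomial in the roots rarely takes a given value (Section \ref{sec:value}). Three observations, made in Section \ref{sec:rel}, then suffice.
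\begin{enumerate}
\item Up to roots of unity, a monomial is determined by its valuations above $p$. So if the roots of one $P_x$ satisfy a relation, they satisfy one with small exponents.
\item The norm of a ratio of roots of $P_x$, down to the splitting field of a given $P_y$, is a small monomial with few possible values. So it is almost always the trivial monomial.
\item Taking norms therefore splits a relation among $t$ polynomials into $t$ separate relations.
\end{enumerate}
Section \ref{sec:proof} concludes. Two further classical facts on Kloosterman sums are quoted there, only for the uniformity in $p$.

The closest earlier argument is the one suggested by Katz and sketched in \cite[Section 7]{Kow08}. It treats a fixed number of curves through Serre's Frobenius tori (see \cite{Chi04}), with bounds coming from an effective Chebotarev theorem. Kowalski also points out that this theory makes Deligne's theorem applicable. Observation (1) is the idea behind Serre's theory; effective forms of it, after Zarhin, are in \cite{DKZB21}. Lemma \ref{lem:value} is an easy one-sided variant of the Erd\H os--Tur\'an inequalities of Niederreiter \cite{Nie91}, Rosengarten \cite{Ros13} and Fu--Lau--Xi \cite{FLX24}, and the exponent $1/(2d+2)$ appears in the last of these. The Galois action is already used to split relations in \cite[Section 2]{Kow08}, for jointly linearly disjoint splitting fields. What appears to be new is observation (2), which replaces that hypothesis by a condition on pairs that equidistribution detects, and the conjugation argument of Section \ref{subsec:uniform}.

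\subsection{Notation}
We write $\Pb$ and $\Ex$ for the uniform probability and the average over $x\in X$. We fix a prime $\ell\ne p$ and identify $\overline\Q_\ell$ with $\C$. Characters $\lambda$ of a torus are written additively, and $g^\lambda$ is the value of $\lambda$ at $g$. Unless indicated otherwise, implied constants depend only on $r$.

\section{Cohomological interpretation and equidistribution}\label{sec:coh}

\begin{theorem}[Deligne, Katz]\label{thm:Katz}
For each of the four families, there are a smooth geometrically connected variety $U/\F_p$ and a lisse $\overline\Q_\ell$-sheaf $\Fc$ on $U$, pure of weight $h$, both independent of $q$, such that
\[
X=U(\F_q),\qquad |X|=q^{\dim U}(1-1/q),\qquad P_x(T)=\det(1-T\Frob_{x,q}\mid\Fc).
\]
In the unitary case, the geometric monodromy group of $\Fc$ contains $\SL_r$. In the symplectic case, it is $\Sp_r$, and $\Fc$ has a perfect alternating pairing with values in $\overline\Q_\ell(-h)$. For Kloosterman sums, $U=\Gm$, and $\Fc$ is tame at $0$ with all breaks $1/r$ at $\infty$.
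\end{theorem}

See \cite[Chapter 4, Theorem 11.1]{Kat88} for Kloosterman sums, \cite[7.12]{Kat90} for Birch sums,\footnote{This case is sometimes quoted for $p>7$ only. For any $p\ge7$, the sheaf is a Fourier transform that is lisse and geometrically irreducible on $\mathbb A^1$, and $\mathbb A^1_{\overline\F_p}$ has no non-trivial connected \'etale Galois cover of degree prime to $p$. A proper irreducible algebraic subgroup of $\SL_2$ has a quotient of order $2$, $3$ or $60$, so the group is $\SL_2$.} \cite[Section 2]{Kat17} for super-even characters, and \cite[Sections 1--4, Theorem 5.1]{Kat13} for even characters.

\begin{theorem}[Deligne; see {\cite[Theorem 9.2.6]{KS99}, \cite[3.6]{Kat88}}]\label{thm:Deligne}
Let $U$ be as above, and let $\Gc$ be a lisse sheaf on $U$, pure of weight $0$. Assume that its arithmetic and geometric monodromy groups are the same connected semisimple group, with compact form $G$. For $x\in X$, let $g_x\in G$ be conjugate to the semisimple part of $\Frob_{x,q}$. Then
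\begin{equation}\label{eq:Weyl}
|\Ex\tr\Lambda(g_x)|\le\varepsilon\dim\Lambda\qquad\text{for all non-trivial irreducible representations $\Lambda$ of $G$,}
\end{equation}
with $\varepsilon=Cq^{-1/2}$ and $C$ depending only on $U$ and $\Gc$. If $U=\Gm$, and $\Gc$ is tame at $0$ with breaks at most $1$ at $\infty$, one may take $C=2$.
\end{theorem}

We apply this to $\Gc=\End(\Fc)$. By Theorem \ref{thm:Katz}, both of its monodromy groups are $\mathrm{PGL}_r$ in the unitary case, and $\Sp_r/\{\pm1\}$ in the symplectic case. Hence \eqref{eq:Weyl} holds with $\varepsilon\ll_{r,p}q^{-1/2}$, for
\[
G=\mathrm{PU}_r\ \text{ or }\ \mathrm{USp}_r/\{\pm1\},\qquad g_x=\text{the image of }\operatorname{diag}\big(e(\theta_1(x)),\dots,e(\theta_r(x))\big).
\]

Let $W$ be the Weyl group of $G$, and $M\cong\Z^s$ the character lattice of its diagonal torus. The simple roots form a basis of $M$, and $\|\cdot\|$ denotes the maximum norm in this basis. For a simple root $\beta$, the number $g_x^\beta$ is a ratio $\gamma_i(x)/\gamma_j(x)$.

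Suppose that an automorphism $\sigma$ of $\overline\Q$ sends $P_x$ to $P_y$. Then $(\sigma\gamma_j(x))_j$ is a reordering of $(\gamma_j(y))_j$, in which the relations $\gamma_j\gamma_{j+s}=q^h$ of the symplectic case still hold. So there is $w\in W$ such that
\begin{equation}\label{eq:Galois}
\sigma(g_x^\lambda)=g_y^{w\lambda}\qquad\text{for all }\lambda\in M.
\end{equation}

\section{Values of a monomial}\label{sec:value}

\begin{lemma}\label{lem:value}
Let $G$ be any compact connected semisimple Lie group, with $d$ positive roots. Let $(g_x)_{x\in X}$ be elements of a maximal torus that satisfy \eqref{eq:Weyl}, and fix a norm on the character lattice $M$ of this torus. For all non-zero $\lambda\in M$ and all $z\in\C$,
\[
\Pb(g_x^\lambda=z)\ll\|\lambda\|\,\varepsilon^{1/(d+1)},
\]
with a constant depending only on $G$ and the norm.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl group and $\rho$ the half-sum of the positive roots. In the group ring of the weight lattice, put $\Sigma_\nu=\sum_{w\in W}[w\nu]$ and $\Delta_\nu=\sum_{w\in W}\sgn(w)[w\nu]$. Expanding the product $\Sigma_\nu\Delta_\rho$ gives
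\[
\Sigma_\nu=\sum_{w\in W}\Delta_{w\nu+\rho}/\Delta_\rho\qquad(\nu\in M).
\]
By Weyl's character and dimension formulas, each term is zero or, up to sign, an irreducible character of $G$ of degree $\ll(1+\|\nu\|)^d$. This character is trivial only if $w\nu+\rho\in W\rho$. Therefore
\[
\Ex\,\Sigma_\nu(g_x)\ll\|\nu\|^d\varepsilon
\]
except for at most $|W|^2$ values of $\nu$, including $0$. For those we use $|\Sigma_\nu(g_x)|\le|W|$.

We may assume that $|z|=1$. On the unit circle, the Fej\'er kernel
\[
\Phi(u)=\Big|\frac{1+u+\dots+u^{N-1}}N\Big|^2=\sum_{|n|<N}c_nu^n
\]
is non-negative, with $\Phi(1)=1$ and $0\le c_n\le1/N$. Since the multiples $n\lambda$ are distinct,
\[
\Pb(g_x^\lambda=z)\le\Ex\sum_{w\in W}\Phi(\bar zg_x^{w\lambda})\le\frac1N\sum_{|n|<N}|\Ex\,\Sigma_{n\lambda}(g_x)|\ll\frac1N+(N\|\lambda\|)^d\varepsilon.
\]
Take $N=\lfloor\varepsilon^{-1/(d+1)}/\|\lambda\|\rfloor$. If this is $0$, the claim is trivial.
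\end{proof}

\section{Multiplicative relations among the roots}\label{sec:rel}

\subsection{Valuations above $p$}
Let $\mu$ be the group of $p$th roots of unity in the case of exponential sums. In the case of characters, let it be the group of $p^n$th roots of unity, with $n$ minimal such that $p^n\ge k$, respectively $p^n\ge m$; it contains the values of the characters. Put $E=\Q(\mu)$. The Euler products of the $L$-functions show that $P_x\in\Z[\mu][T]$. So the $\gamma_j(x)$ are algebraic integers. They divide $q^h=\gamma_j\overline{\gamma_j}$, and all their conjugates have modulus $q^{h/2}$.

Let $K_x$ be the splitting field of $P_x$ over $E$, whose degree over $E$ divides $r!$. As $E$ has a single place above $p$, the field $K_x$ has at most $r!$ valuations $v$ above $p$. We normalize them by $v(q)=1$, so that $0\le v(\gamma_j(x))\le h$. Let $B\ge1$ be an integer such that
\begin{equation}\label{eq:B}
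B\,v(\gamma_j(x))\in\Z\qquad\text{for all }x,\ j,\ v.
\end{equation}
The ramification index of $v$ divides $r!\,[E:\Q]$, so one admissible choice is
\begin{equation}\label{eq:trivialB}
B=r!\,[E:\Q]\,[\F_q:\F_p]\ll_{r,p}\log q.
\end{equation}

Let $\Gamma_x\subset K_x^\times$ be the group of elements of absolute value $1$ at every place, finite or infinite, that is not above $p$. A monomial $g_y^\lambda$ ($y\in X$, $\lambda\in M$) belongs to $\Gamma_x$ as soon as it lies in $K_x$. Consider the homomorphism
\[
\val:\Gamma_x\to\Q^{\{v\mid p\}},\qquad\alpha\mapsto(v(\alpha))_{v\mid p}.
\]

\begin{lemma}\label{lem:Kronecker}
The kernel of $\val$ contains $\mu$ with index $O(1)$. Moreover, $\theta_1(x)+\dots+\theta_r(x)$ is rational.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the kernel is the group of roots of unity in $K_x$. If $\mu$ has index $I$ in it, then $\varphi(I)\varphi(|\mu|)\le\varphi(I|\mu|)\le[K_x:\Q]\le r!\,\varphi(|\mu|)$, so $I\ll1$.

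The number $e(2\sum_j\theta_j(x))=q^{-hr}\prod_j\gamma_j(x)^2$ lies in $E\cap\Gamma_x$. By the product formula, it is also a unit at the only place of $E$ above $p$. Hence it is a root of unity.
\end{proof}

\subsection{Counting dependent tuples}

\begin{proposition}\label{prop:count}
Let $B$ satisfy \eqref{eq:B}, and let $\eta>0$ be such that
\begin{equation}\label{eq:eta}
\Pb(g_x^\lambda\in z\mu)\le\eta\|\lambda\|\qquad\text{for all non-zero $\lambda\in M$ and all $z\in\C^\times$.}
\end{equation}
Then the proportion of dependent tuples in $X^t$ is $O(t^2B^A\eta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: one polynomial.} Call $x$ \emph{degenerate} if the map $\lambda\mapsto g_x^\lambda$ is not injective on $M$. In that case $\lambda\mapsto B\val(g_x^\lambda)$ has a non-zero kernel. This map is given by an integer matrix with $s$ columns and entries $O(B)$. By Cramer's rule, its kernel contains some $\lambda\ne0$ with $\|\lambda\|\ll B^s$. After multiplying $\lambda$ by the bounded index of Lemma \ref{lem:Kronecker}, we have $g_x^\lambda\in\mu$. Summing \eqref{eq:eta} over the $O(B^{s^2})$ possible $\lambda$ gives
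\[
\Pb(x\text{ is degenerate})\ll B^{s^2+s}\eta.
\]

\emph{Step 2: two polynomials.} Fix $y\in X$. Say that $x$ is \emph{linked} to $y$ if the homomorphism $\lambda\mapsto\Nm_{K_xK_y/K_y}(g_x^\lambda)$ is non-trivial on $M$. It is then non-trivial at some simple root $\beta$. The automorphisms of $K_xK_y/K_y$ fix $P_x$, so \eqref{eq:Galois} gives
\[
1\ne\Nm_{K_xK_y/K_y}(g_x^\beta)=g_x^\lambda,
\]
where $\lambda$ is a sum of at most $r!$ elements of $W\beta$. In particular $\lambda\ne0$ and $\|\lambda\|\ll1$.

Being a norm, $g_x^\lambda$ lies in $K_y$, hence in $\Gamma_y$. Extending the valuations of $K_y$ to $K_xK_y$ and using \eqref{eq:B}, we see that the coordinates of $\val(g_x^\lambda)$ are $O(1)$ and lie in $B^{-1}\Z$. There are $O(B^{r!})$ such vectors. By Lemma \ref{lem:Kronecker}, their preimage in $\Gamma_y$ is a union of $O(B^{r!})$ cosets of $\mu$, and \emph{these cosets do not depend on $x$}. Summing \eqref{eq:eta} over them and over the $O(1)$ possible $\lambda$ gives, uniformly in $y$,
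\[
\Pb(x\text{ is linked to }y)\ll B^{r!}\eta.
\]

\emph{Step 3: any number of polynomials.} Outside a proportion $O(t^2B^A\eta)$ of the tuples $(x_1,\dots,x_t)$, no $x_i$ is degenerate, and no $x_i$ is linked to an $x_j$ with $j\ne i$. For such a tuple, suppose that
\[
g_{x_1}^{\lambda_1}\cdots g_{x_t}^{\lambda_t}=1\qquad(\lambda_1,\dots,\lambda_t\in M).
\]
Take the norm from $K=K_{x_1}\cdots K_{x_t}$ down to $K_{x_j}$. By transitivity of norms, every factor with $i\ne j$ has norm $1$. This leaves $g_{x_j}^{[K:K_{x_j}]\lambda_j}=1$, so $\lambda_j=0$, for every $j$.

The monomials $g_{x_i}^\lambda$ thus generate a group of rank $st$. Each of them has a positive power in the group generated by the $st$ numbers $e(\theta_j(x_i))$ with $j\le s$. This follows from the pairing of the roots in the symplectic case, and from Lemma \ref{lem:Kronecker} in the unitary case. These $st$ numbers are therefore multiplicatively independent, which means that the tuple is independent.
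\end{proof}

\section{Proof of the generic linear independence theorems}\label{sec:proof}

\subsection{Fixed characteristic: the bound \eqref{eq:main} and Theorem \ref{thm:chars}}
Apply Lemma \ref{lem:value}, with $\varepsilon\ll_{r,p}q^{-1/2}$, to each element of $z\mu$. This gives \eqref{eq:eta} with $\eta\ll_{r,p}q^{-1/(2d+2)}$. By Proposition \ref{prop:count} and \eqref{eq:trivialB}, the proportion of dependent tuples in $X^t$ is bounded by \eqref{eq:main}, in all four families.

For Theorem \ref{thm:chars}, let $Y\supset X$ be the set of all super-even, respectively even, characters. At most a proportion $t/q$ of $Y^t$ lies outside $X^t$. So there are $(1-\delta)|Y|^t$ independent tuples of primitive characters, with $\delta$ bounded by \eqref{eq:main}. Their entries are necessarily distinct, so they give at least $(1-\delta)|Y|^t/t!\ge(1-\delta)\binom{|Y|}t$ sets of size $t$.\qed

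\subsection{Varying characteristic: the bound \eqref{eq:uniform}}\label{subsec:uniform}
For $p\le2^r+1$, the bound \eqref{eq:uniform} follows from \eqref{eq:main}, so we assume that $p>2^r+1$. We must remove the dependence on $p$ from $B$ and from $\eta$, and we use one known result for each.

\begin{theorem}[Sperber, Katz]\label{thm:Kl}
Consider Kloosterman sums of rank $r$, with $p\ge r+2$.
\begin{enumerate}
\item For every $a\in\F_q^\times$ and every $v$ above $p$, the valuations $v(\gamma_j(a))$ are $0,1,\dots,r-1$ in some order.
\item For $c\in\F_p^\times\setminus\{\pm1\}$, the geometric monodromy group of $\Fc\oplus[a\mapsto ca]^*\Fc$ is $\SL_r\times\SL_r$ if $r$ is odd, and $\Sp_r\times\Sp_r$ if $r$ is even.
\end{enumerate}
\end{theorem}

Part (1) is from \cite{Spe80}; see also \cite[(1.1)]{ASZ26}. Part (2) is an instance of the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{Kat90}; see \cite[Example 2.3(1), Lemma 2.4]{FKM15}.

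By (1), we may take $B=1$. To bound $\eta$, let $c=2^r$, which is not $\pm1$ modulo $p$. By (2), Theorem \ref{thm:Deligne} applies to $\End(\Fc)\oplus[a\mapsto ca]^*\End(\Fc)$, which is tame at $0$ with breaks at most $1/r$ at $\infty$. So the elements $(g_a,g_{ca})$ of $G\times G$ satisfy \eqref{eq:Weyl} with $\varepsilon=2q^{-1/2}$.

Fix an automorphism $\sigma$ of $\overline\Q$ that squares the $p$th roots of unity. Doubling the variables in \eqref{eq:Kl} shows that $\sigma$ sends $P_a$ to $P_{ca}$. Suppose that $\lambda\neq0$ and $g_a^\lambda=z\zeta$ with $\zeta\in\mu$, so that $z$ is algebraic. By \eqref{eq:Galois}, there is $w\in W$ with $g_{ca}^{w\lambda}=\sigma(z)\zeta^2$, and we can eliminate $\zeta$:
\[
g_a^{-2\lambda}\,g_{ca}^{w\lambda}=\sigma(z)/z^2.
\]
The right-hand side does not depend on $a$. For each $w\in W$, apply Lemma \ref{lem:value} to the group $G\times G$, which has $2d$ positive roots, and to the character $(-2\lambda,w\lambda)$. This gives \eqref{eq:eta} with $\eta\ll_rq^{-1/(4d+2)}$. Proposition \ref{prop:count} now yields \eqref{eq:uniform}, and Theorem \ref{thm:sums} is proved.\qed

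\begin{thebibliography}{DKZB21}

\bibitem[ASZ26]{ASZ26}
A. Adolphson, S. Sperber and H. Zhang.
Maximal unipotent monodromy and $p$-adic eigenvalue formulas.
Preprint arXiv:2611.05886, 2026.

\bibitem[Chi04]{Chi04}
C. Chin.
Independence of $\ell$ of monodromy groups.
\emph{J. Amer. Math. Soc.}, 17:723--747, 2004.

\bibitem[DKZB21]{DKZB21}
T. Dupuy, K. S. Kedlaya and D. Zureick-Brown.
Angle ranks of abelian varieties.
Preprint arXiv:2112.02455, 2021.

\bibitem[FKM15]{FKM15}
\'E. Fouvry, E. Kowalski and Ph. Michel.
A study in sums of products.
\emph{Philos. Trans. Roy. Soc. A}, 373:20140309, 2015. Numbering as in arXiv:1405.2293.

\bibitem[FLX24]{FLX24}
L. Fu, Y.-K. Lau and P. Xi.
An effective Deligne's equidistribution theorem.
Preprint arXiv:2406.09633, 2024.

\bibitem[Kat88]{Kat88}
N. M. Katz.
\emph{Gauss sums, Kloosterman sums, and monodromy groups}.
Ann. of Math. Studies 116, Princeton University Press, 1988.

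\bibitem[Kat90]{Kat90}
N. M. Katz.
\emph{Exponential sums and differential equations}.
Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[Kat13]{Kat13}
N. M. Katz.
Witt vectors and a question of Keating and Rudnick.
\emph{Int. Math. Res. Not.}, 2013(16):3613--3638.

\bibitem[Kat17]{Kat17}
N. M. Katz.
Witt vectors and a question of Rudnick and Waxman.
\emph{Int. Math. Res. Not.}, 2017(11):3377--3412.

\bibitem[Kow08]{Kow08}
E. Kowalski.
The large sieve, monodromy, and zeta functions of algebraic curves, II: independence of the zeros.
\emph{Int. Math. Res. Not.}, rnn091, 2008.

\bibitem[KS99]{KS99}
N. M. Katz and P. Sarnak.
\emph{Random matrices, Frobenius eigenvalues, and monodromy}.
Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[Nie91]{Nie91}
H. Niederreiter.
The distribution of values of Kloosterman sums.
\emph{Arch. Math.}, 56:270--277, 1991.

\bibitem[PG20]{PG20}
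C. Perret-Gentil.
Roots of $L$-functions of characters over function fields, generic linear independence and biases.
\emph{Algebra Number Theory}, 14:1291--1329, 2020. References are to the arXiv version revised in September 2019.

\bibitem[Ros13]{Ros13}
Z. Rosengarten.
An Erd\H os--Tur\'an inequality for compact simply-connected semisimple Lie groups.
Preprint arXiv:1305.2458, 2013.

\bibitem[Spe80]{Spe80}
S. Sperber.
Congruence properties of the hyperkloosterman sum.
\emph{Compositio Math.}, 40(1):3--33, 1980.

\end{thebibliography}

\end{document}
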